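\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\etal}{\textit{et al.}}

\title{Ambiguous Imprecise Points, Simplified}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Suppose that each point of an unknown set $X$ lies in its own region from a known family $\RR$ of $n$ regions. Van der Hoog, Kostitsyna, L\"offler and Speckmann measure the overlap in $\RR$ by its \emph{ambiguity} $A(\RR)$. For intervals they prove that $A(\RR)$ is within a factor $3$ of $nH(\RR)$, where $H(\RR)$ is the entropy of the intersection graph. They also show that, after $\Oh(n\log n)$ preprocessing, the time needed to sort $X$ is $\Theta(A(\RR))$, even if this is sublinear.

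We give short elementary proofs of these results. A random marking and a double count give $A(\RR)\le nH(\RR)\le 2A(\RR)$, and both constants are optimal. An injection into pairs of linear extensions gives the lower bound for sorting without using entropy. The matching algorithm orders the intervals by right endpoint, and then needs only list merging, binary search and AVL insertions. For unit disks in any fixed dimension, we obtain a $2$-deflated quadtree in $\Oh(A(\RR))$ time by treating each crowded cell of a grid from scratch.
\end{abstract}

\section{Introduction}

Rough information about data is often available well before the data itself. In geometry, such information typically confines each point to a region. Regions that lie far apart already reveal the relative position of their points, whereas overlapping regions leave work to be done once the points arrive. How much work is left? Van der Hoog, Kostitsyna, L\"offler and Speckmann~\cite{HKLS} answered this question for intervals and for unit disks. We give a simpler derivation of their answer.

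\subparagraph*{Preprocessing model.}
The setting goes back to Held and Mitchell~\cite{HM} and to L\"offler and Snoeyink~\cite{LS}. There are regions $\RR=\{R_1,\dots,R_n\}$ and distinct points $X=\{x_1,\dots,x_n\}$, where $x_i\in R_i$. The \emph{preprocessing phase} turns $\RR$ into an auxiliary structure $\Xi$. The \emph{reconstruction phase} may read any $x_i$ in constant time, may modify $\Xi$, and returns a pointer to the desired structure. This structure refers to points by their indices, so reconstruction can take sublinear time. We omit an additive constant from all time bounds.

\subparagraph*{Ambiguity and entropy.}
Given a permutation $\pi$ of $\RR$, charge each region the logarithm of the number of regions that it meets among itself and its predecessors. The total charge is $A^\pi(\RR)$, and its minimum over $\pi$ is the ambiguity $A(\RR)$. The central theorem of~\cite[Theorem~5 and Corollary~6]{HKLS} concerns intervals. It states that
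\[
  \tfrac12A^\pi(\RR)\;\le\; nH(\RR)\;\le\; 3A^\pi(\RR)
\]
whenever $\pi$ lists every interval after those it properly contains, and that the same bounds hold for $A(\RR)$. The original proof starts from a formula of Cardinal \etal~\cite{CFJJM}, which rests on the duality theory of perfect graphs and expresses $H(\RR)$ as an optimum over embeddings. It then introduces a relative entropy, proves a splitting lemma for optimal embeddings, and follows these embeddings through an induction. We argue directly from the definition of entropy, with one short lemma for each inequality, and the constant $3$ drops to $2$ (Theorem~\ref{thm:entropy}).

\subparagraph*{Ambiguity and reconstruction.}
Let $e(\RR)$ count the linear extensions of the interval order. The $\Omega(A(\RR))$ lower bound of~\cite[Theorem~7]{HKLS} relies on the theorem $nH(\RR)\le2\log e(\RR)$ of Cardinal \etal~\cite{CFJJM}, which sharpens a result of Kahn and Kim~\cite{KK}. The simplest alternative that we know comes from work on sorting from a directed acyclic graph, by Haeupler \etal~\cite{HHIRTT} and by van der Hoog, Rotenberg and Rutschmann~\cite{HRR}. The proof in~\cite[Section~3]{HRR} estimates the volume of a polytope, treats a longest chain separately, and absorbs the error term by a second count of linear extensions. We prove $A(\RR)\le2\log e(\RR)$ by a single injection (Lemma~\ref{lem:extensions}).

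The sorting algorithm of~\cite[Theorem~12]{HKLS} uses a level partition of the containment graph, range queries, anchors and finger searches. The algorithms of~\cite{HHIRTT,HRR} are more general, but use special heaps or finger search trees and always take $\Omega(n)$ time. L\"offler and Raichel~\cite{LR} note that a sweep in endpoint order sorts in $\Oh(n\log\Delta)$ time if at most $\Delta\ge 2$ intervals share a point. In Section~\ref{sec:sorting} we show that endpoint order suffices for the full bound $\Oh(A(\RR))$. In Section~\ref{sec:quadtrees} we reprove the quadtree bound of~\cite[Theorem~16]{HKLS}, in every fixed dimension, without dynamic smooth quadtrees or a point-location structure. The only outside tools that we use are textbook AVL insertion and the static construction of compressed quadtrees.

\section{Ambiguity}\label{sec:ambiguity}

We first recall the definitions from~\cite{HKLS}. Regions are nonempty, bounded and open, and logarithms are binary.

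\subparagraph*{Contact sets and ambiguity.}
Number the regions according to a permutation $\pi$. The \emph{contact set} of $R_i$ is $\Gamma_i:=\{j\le i\mid R_j\cap R_i\neq\varnothing\}$, and we write $g_i:=|\Gamma_i|\ge1$. Then
\[
  A^\pi(\RR):=\sum_i\log g_i\qquad\text{and}\qquad A(\RR):=\min_\pi A^\pi(\RR).
\]
We call $\pi$ \emph{containment-compatible} if $i<j$ whenever $R_i\subsetneq R_j$.

\subparagraph*{Entropy.}
A set of indices is \emph{independent} if its regions are pairwise disjoint. K\"orner's entropy~\cite{Korner} of the intersection graph, in its usual form~\cite{CKLMS}, is given by
\[
  nH(\RR):=\min_S\sum_i\log\frac1{p_i},\qquad p_i:=\Pr[i\in S],
\]
where $S$ ranges over all random independent sets.

\subparagraph*{Endpoint permutation.}
For intervals $R_i=(a_i,b_i)$, write $R_j\prec R_i$ if $b_j\le a_i$. Let $e(\RR)$ be the number of linear extensions of $\prec$. Let $\rho$ be the permutation by increasing right endpoint, with ties broken arbitrarily. Under $\rho$, the indices $j$ with $b_j\le a_i$ form a prefix of $1,\dots,i-1$. Every other $j\le i$ has $a_i<b_j\le b_i$, so $R_j$ meets $R_i$. Hence, under $\rho$,
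\begin{equation}\label{eq:window}
  \Gamma_i=\{i-g_i+1,\dots,i\}\qquad\text{and}\qquad R_j\prec R_i\iff j\le i-g_i .
\end{equation}
One sort and $n$ binary searches yield $\rho$, all $g_i$, and $A^\rho(\RR)$ in $\Oh(n\log n)$ time.

\subsection{Properties of ambiguity}

We compare the ambiguity first with the entropy and then with the number of linear extensions. Neither comparison depends on the other.

\subparagraph*{Ambiguity and entropy.}
Any random independent set bounds the entropy from above. We use the familiar device of marking vertices at random and deleting one end of each conflict, as in Luby's algorithm~\cite{Luby}.

\begin{lemma}\label{lem:upper}
For all regions $\RR$ and every permutation $\pi$, we have $nH(\RR)\le2A^\pi(\RR)$.
\end{lemma}

\begin{proof}
Mark each index $i$ independently with probability $1/g_i$. Let $S$ consist of the marked indices that lie in the contact set of no later marked index. Then $S$ is independent, and
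\[
  p_i=\frac1{g_i}\prod_{j>i,\ i\in\Gamma_j}\Bigl(1-\frac1{g_j}\Bigr).
\]
The factor $1-1/g_j$ occurs for exactly $g_j-1$ indices $i$. Therefore, reading $0^0$ as $1$,
\[
  \prod_ip_i=\prod_j\frac1{g_j}\Bigl(1-\frac1{g_j}\Bigr)^{g_j-1}\ge\prod_j\frac1{g_j^2}
\]
by Bernoulli's inequality $(1-1/g)^{g-1}\ge1-(g-1)/g=1/g$. Now take logarithms.
\end{proof}

For the converse we use the easy half of entropy duality~\cite{CKLMS}, which takes two lines to prove. The quantity $(g_i+1)/2$ below also appears, as an interval length, in~\cite[Lemma~2]{HKLS}.

\begin{lemma}\label{lem:lower}
For intervals $\RR$ we have $A^\rho(\RR)\le nH(\RR)$, and $A^\pi(\RR)\le2nH(\RR)$ for every containment-compatible $\pi$.
\end{lemma}

\begin{proof}
Suppose that weights $w_i>0$ satisfy $\sum_{i\in S}w_i\le n$ for every independent set $S$. For a random $S$, taking expectations gives $\sum_ip_iw_i\le n$. So $\prod_ip_iw_i\le1$ by the AM--GM inequality, and hence $\sum_i\log w_i\le nH(\RR)$.

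Under $\rho$, the sets $\Gamma_i$ with $i\in S$ are disjoint by~\eqref{eq:window}, so we may take $w_i=g_i$.

Under $\pi$, an index $j$ lies in at most two of the sets $\Gamma_i$ with $i\in S$. Indeed, if $R_j$ meets three disjoint intervals, then it properly contains the middle one and thus comes after it. An index $j\in S$ lies in only one of these sets. So $\sum_{i\in S}g_i\le2n-|S|$, that is, $\sum_{i\in S}(g_i+1)/2\le n$. Since $\sqrt{g_i}\le(g_i+1)/2$, we may take $w_i=\sqrt{g_i}$.
\end{proof}

Since Lemma~\ref{lem:upper} applies in particular to a minimizing permutation, we have proved the main theorem.

\begin{theorem}\label{thm:entropy}
Every set $\RR$ of $n$ intervals and every containment-compatible $\pi$ satisfy
\[
  \tfrac12A^\pi(\RR)\le nH(\RR)\le2A^\pi(\RR)
  \qquad\text{and}\qquad
  A(\RR)\le A^\rho(\RR)\le nH(\RR)\le2A(\RR).
\]
In particular, $A(\RR)$ and $H(\RR)$ can be approximated within a factor $2$ in $\Oh(n\log n)$ time.
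\end{theorem}

For $n$ intervals with a common point, $nH(\RR)=n\log n$ and $A(\RR)=\log n!$. The ratio is $2$ for $n=2$ and tends to $1$ as $n$ grows. So neither constant in $A(\RR)\le nH(\RR)\le2A(\RR)$ can be improved.

\subparagraph*{Ambiguity and linear extensions.}
The product $\prod_ig_i$ counts the maps $f$ with $f(i)\in\Gamma_i$ for all $i$. Read as parent pointers, these maps are the increasing spanning forests of Hallam and Sagan~\cite{HS}. We apply the folklore splitting of a forest into two star forests, and write each star forest as a linear extension, one star after another. A related division of linear extensions into blocks is used for exact counting by Loots~\cite{Loots}, who traces it to Vandal.

\begin{lemma}\label{lem:extensions}
For intervals $\RR$ we have $\log e(\RR)\le A(\RR)\le A^\rho(\RR)\le2\log e(\RR)$.
\end{lemma}

\begin{proof}
For the first inequality, build a linear extension by inserting the intervals in any order $\pi$. We must place $R_i$ after its last $\prec$-predecessor and before its first $\prec$-successor. Only intervals that meet $R_i$ lie in between, so there are at most $g_i$ choices.

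For the last inequality, number the intervals by $\rho$. Let $F$ be the set of maps $f$ with $i-g_i<f(i)\le i$ for all $i$, so that $\log|F|=A^\rho(\RR)$. Call $h\in F$ \emph{flat} if $h(h(i))=h(i)$ for all $i$.

\emph{There are at most $e(\RR)$ flat maps.} Given a flat $h$, list the indices by increasing $h(i)$, breaking ties by decreasing $i$. This is a linear extension, because $R_j\prec R_i$ implies $h(j)\le j\le i-g_i<h(i)$. Every $j$ at or after $i$ in the list has $j\ge h(j)\ge h(i)$. The index $h(i)$ is itself at or after $i$, since it is tied with $i$ and is at most $i$. So $h(i)$ is the smallest index at or after $i$, and the list determines $h$.

\emph{Every $f\in F$ is the pointwise minimum of two flat maps.} Let the depth of $i$ be the number of applications of $f$ needed to take $i$ to a fixed point. For $c\in\{0,1\}$, put $h_c(i):=f(i)$ if the depth of $i$ has parity $c$, and $h_c(i):=i$ otherwise. If $h_c$ moves $i$, then the depth of $h_c(i)$ has the other parity, so $h_c$ fixes it. Thus $h_0$ and $h_1$ are flat, and $f=\min(h_0,h_1)$.

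It follows that $|F|\le e(\RR)^2$.
\end{proof}

For lower bounds we allow unlimited preprocessing and count yes/no questions about $X$, of which comparisons are a special case.

\begin{theorem}\label{thm:lower}
For intervals $\RR$, reconstructing any structure that determines the sorted order of $X$ requires at least $A(\RR)/2$ questions in the worst case.
\end{theorem}

\begin{proof}
A linear extension $i_1,\dots,i_n$ has $a_{i_u}<b_{i_t}$ for all $u\le t$. It is therefore realized by the points $x_{i_t}:=\max_{u\le t}a_{i_u}+t\varepsilon$, for small $\varepsilon>0$. Distinguishing these $e(\RR)$ inputs takes at least $\log e(\RR)\ge A(\RR)/2$ questions.
\end{proof}

\section{Sorting}\label{sec:sorting}

Let $\RR$ be a set of intervals, numbered by $\rho$. Our goal is an AVL-tree on $X$. Call $i$ a \emph{bottom index} if $g_i=1$, and let $N$ be the set of all other indices. For $i\in N$ put $s_i:=\lceil\log g_i\rceil$, so that $1\le s_i\le2\log g_i$. Since $A^\rho(\RR)\le2A(\RR)$, we can afford $\Oh(s_i)$ time for each $i\in N$. We sort these points among themselves and then add them to a prebuilt tree on the bottom points.

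\subsection{Merging}

Like Cardinal \etal~\cite{CFJJM}, we sort by merging chains. Here~\eqref{eq:window} provides suitable chains explicitly.

\begin{lemma}\label{lem:merge}
After $\Oh(n\log n)$ preprocessing, the points $x_i$ with $i\in N$ can be sorted in $\Oh(\sum_{i\in N}s_i)$ time.
\end{lemma}

\begin{proof}
During preprocessing, sort $N$ by the triple $(s_i,\ i\bmod2^{s_i},\ i)$ and cut it into lists on which the first two entries are constant. If $j<i$ are in the same list, then $j\le i-2^{s_i}\le i-g_i$, and so $x_j<x_i$. Thus every list is already sorted.

During reconstruction, for each value $s$ that occurs, merge the at most $2^s$ lists with $s_i=s$ in at most $s$ rounds of pairwise merges. Then merge the resulting lists into one, taking them in order of decreasing $s$. The point $x_i$ takes part in at most $s_i$ merges in each of the two stages, and a merge costs constant time per point.
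\end{proof}

\subsection{Algorithm}

\subparagraph*{Preprocessing phase.}
Our AVL-tree holds the points in its leaves, and each inner node stores the index of the last leaf of its left subtree. We take the initial shape from~\cite{HKLS}. The \emph{Fibonacci tree} $T_0$ is a leaf, $T_1$ is a node with two leaves, and $T_k$ is a node with subtrees $T_{k-1}$ and $T_{k-2}$. Let $T$ be the smallest Fibonacci tree with more leaves than there are bottom indices. It has size $\Oh(n)$. Fill its leaves with the bottom indices in increasing order, followed by dummies of value $+\infty$, and keep an array of these \emph{original leaves}.

By~\eqref{eq:window}, the point of a bottom index exceeds all points of smaller index. So $T$ is a search tree for every $X$. Moreover, for $i\in N$ the point $x_i$ lies above all bottom points of index at most $i-g_i$, and below all bottom points of index greater than $i$. The remaining bottom indices form a subarray with fewer than $g_i$ entries, whose position we store with $i$. The structure $\Xi$ consists of $T$, the array, these positions and the lists of Lemma~\ref{lem:merge}.

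\subparagraph*{Reconstruction phase.}
The next lemma corresponds to~\cite[Lemma~11]{HKLS}. Its proof is the usual potential argument~\cite{MT}, which we include for completeness.

\begin{lemma}\label{lem:avl}
Starting from a Fibonacci tree, $k$ AVL insertions at given leaves take $\Oh(k)$ time.
\end{lemma}

\begin{proof}
Call a node \emph{even} if its two subtrees have equal height. Let $\Phi$ count the even nodes of height at least $2$, so that initially $\Phi=0$. An insertion replaces a leaf by a node with two leaves and walks up through some number $t$ of even ancestors, making each uneven. At most one of them had height $1$. If the walk reaches an uneven ancestor, it ends there after at most one single or double rotation, and at most three nodes become even. So the insertion costs $\Oh(1+t)$ and increases $\Phi$ by at most $4-t$. As $\Phi\ge0$, the values $t$ sum to at most $4k$.
\end{proof}

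\begin{theorem}\label{thm:sorting}
Any $n$ intervals $\RR$ can be preprocessed in $\Oh(n\log n)$ time and linear space so that an AVL-tree on $X$ can be reconstructed in $\Oh(A(\RR))=\Oh(\log e(\RR))$ time. This is optimal for every $\RR$.
\end{theorem}

\begin{proof}
The structure $\Xi$ has linear size and is built by sorting and binary searches. Given $X$, sort the points $x_i$ with $i\in N$ by Lemma~\ref{lem:merge}, and go through them in increasing order. For each $x_i$, a binary search in its subarray finds the first original leaf above $x_i$ in $\Oh(s_i)$ time. Insert $x_i$ immediately before that leaf. This position is correct because all previously inserted points are smaller. By Lemma~\ref{lem:avl}, the total time is $\Oh(\sum_{i\in N}s_i)=\Oh(A(\RR))$. Lemma~\ref{lem:extensions} and Theorem~\ref{thm:lower} give the remaining claims.
\end{proof}

\section{Quadtrees}\label{sec:quadtrees}

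Now let $\RR$ consist of disks of radius $1$ in a hypercube $\mathcal B\subset\mathbb R^d$, where $d\ge1$ is a constant.

\subparagraph*{Compressed quadtrees.}
A \emph{cell} is a half-open cube obtained from $\mathcal B$ by repeatedly halving all sides. A \emph{compressed quadtree} is a tree of cells. Each inner node either is split into its $2^d$ subcells, or has as its only child a smaller cell that contains all of its points. We use two standard constructions, in the real RAM with the floor and logarithm operations customary for them~\cite[Chapter~2]{HarPeled}. In $\Oh(m\log m)$ time one can build a compressed quadtree of size $\Oh(m)$
\begin{enumerate}
\item[(Q1)] with root $\mathcal B$, that has $m$ given disjoint cells among its leaves; or
\item[(Q2)] with a given root $C$, that stores $m$ given points of $C$ in distinct leaves.
\end{enumerate}

\subparagraph*{Deflated quadtrees.}
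A compressed quadtree on $X$ is \emph{$\lambda$-deflated} if each leaf lists at most $\lambda$ indices, among them those of all points in the leaf. As in~\cite{HKLS}, a point that is never read is represented by its region, so it may be listed in several leaves.

\subsection{Quadtrees on unit disks}

Following Buchin \etal~\cite{BLMM}, we precompute a quadtree whose leaves know the regions that meet them, and we refine leaves once $X$ is known. A greedy colouring charges the cost of the refinement to the ambiguity.

\subparagraph*{Preprocessing phase.}
Consider the grid of all cells with diameter in $(\frac1{16},\frac18]$. Each disk meets $\Oh(1)$ grid cells. By sorting these $\Oh(n)$ incidences, compute for every grid cell $C$ that meets a disk the list $L_C$ of the indices of all disks that meet it. Apply (Q1) to these cells. Write $m_C:=|L_C|$ and call $C$ \emph{crowded} if $m_C\ge3$. The structure $\Xi$ consists of the tree, the lists $L_C$ and a list of the crowded cells.

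\begin{lemma}\label{lem:crowded}
The sum of $m_C\log m_C$ over all crowded cells $C$ is $\Oh(A(\RR))$.
\end{lemma}

\begin{proof}
No grid cell meets three pairwise disjoint disks. Otherwise, with the origin in that cell, their centres $z_1,z_2,z_3$ would satisfy
\[
  12\le\sum_{i<j}\|z_i-z_j\|^2\le3\sum_i\|z_i\|^2\le9\cdot(9/8)^2<12 .
\]
Number the disks by a permutation that attains $A(\RR)$, and colour them greedily in this order with positive integers, so that intersecting disks get different colours. The colour of $R_i$ is at most $g_i$, and each colour occurs at most twice in $L_C$. Hence, if $m_C\ge3$,
\[
  \sum_{i\in L_C}\log g_i\;\ge\;\sum_{t=1}^{m_C}\log\lceil t/2\rceil\;=\;\Omega(m_C\log m_C).
\]
Sum over the crowded cells, and recall that each index is in $\Oh(1)$ lists.
\end{proof}

\subparagraph*{Reconstruction phase.}
For each crowded cell $C$, read the points listed in $L_C$ and keep those that lie in $C$. Replace the leaf $C$ by the tree that (Q2) builds on them.

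\begin{theorem}\label{thm:quadtree}
Any $n$ unit disks $\RR$ in $\mathbb R^d$ can be preprocessed in $\Oh(n\log n)$ time and linear space so that a $2$-deflated quadtree on $X$ of linear size can be reconstructed in $\Oh(A(\RR))$ time.
\end{theorem}

\begin{proof}
An untouched leaf lists at most two indices, and a new leaf lists at most one. A crowded cell costs $\Oh(m_C\log m_C)$ time and adds $\Oh(m_C)$ nodes. Lemma~\ref{lem:crowded} bounds the total time, and $\sum_Cm_C=\Oh(n)$ bounds the size.
\end{proof}

\subparagraph*{Lower bound.}
Treating the uncrowded cells in the same way puts all points in distinct leaves, in $\Oh(n)$ additional time. A depth-first traversal of such a tree lists $X$ according to a fixed total order on $\mathcal B$, the Z-order. So the following bound applies to it. (No such bound holds for deflated trees: widely separated pairs of overlapping disks have ambiguity $n/2$ but no crowded cell.)

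\begin{theorem}
For unit disks $\RR$ in $\mathbb R^d$, sorting $X$ by any fixed total order on $\mathcal B$ requires $\Omega(A(\RR))$ questions in the worst case.
\end{theorem}

\begin{proof}
Repeatedly remove a largest group of disks with a common point, and let $q_1,q_2,\dots$ be the group sizes. Number the disks in reverse order of removal. If $R_i$ is in group $t$, then the disks of its contact set lie in a disk of radius $3$ and cover no point more than $q_t$ times. So $g_i\le3^dq_t$ by volume, and $g_i=1$ if $q_t=1$. Thus
\[
  A(\RR)\le\sum_{t:\,q_t\ge2}q_t\log(3^dq_t)=\Oh\Bigl(\log\prod_tq_t!\Bigr).
\]
Choose $n$ distinct points, $q_t$ of them in the open intersection of group $t$. They can be assigned to the disks of their groups in $\prod_tq_t!$ ways, and each way gives a different sorted order.
\end{proof}

\subsection{Generalization}

Theorem~\ref{thm:quadtree} extends to fat regions of unit size. Suppose that each region lies in a given unit disk and contains a disk of constant radius $\alpha>0$, and form the lists $L_C$ from the enclosing disks. By volume, a list contains at most $\lambda:=\lfloor(3/\alpha)^d\rfloor$ pairwise disjoint regions. Call $C$ crowded if $m_C>\lambda$. The colouring argument then goes through with $\lceil t/\lambda\rceil$ in place of $\lceil t/2\rceil$, and we obtain a $\lambda$-deflated quadtree in $\Oh(A(\RR))$ time. The grid does require regions of comparable size. It does not cover the additional remark in~\cite[Section~4.2]{HKLS} on quadtrees for intervals of arbitrary lengths.

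\section{Conclusion}

We related the ambiguity of intervals to their entropy by a random marking and a double count, and to their linear extensions by an injection. Under the endpoint permutation every contact set is a block of consecutive indices, which reduces optimal sorting to merging and binary search. For unit disks, a fixed grid suffices.

Lemma~\ref{lem:upper} uses no geometry and holds for every graph. It would be interesting to know which other classes of intersection graphs admit a converse like Lemma~\ref{lem:lower}.

\end{document}
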